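\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Polarization on concentric circles]{Polarization optimality of equally spaced points for Riesz potentials on concentric circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among $n$-point configurations on a circle, equally spaced points uniquely maximize the minimum of the Riesz $s$-potential over any concentric circle, for every $n$, every $s>-2$ and every ratio of the radii. These kernels need not be convex in the geodesic distance, as the theorem of Hardin, Kendall and Saff requires. For equal radii we obtain the range $1<\alpha<2$ of a conjecture of Bosuwan and Ruengrot on sums of $\alpha$th powers of distances. We also show that optimality for all completely monotone functions of the squared distance holds if and only if $n\le 4$.
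\end{abstract}

\maketitle

\section{Introduction and Main Results}

Write $\s^1$ for the unit circle in $\C$, and let $F$ be a continuous decreasing function on $(0,4]$, extended by $F(0):=F(0^+)\le\infty$. To a configuration $\omega_n=(z_1,\ldots,z_n)\in(\s^1)^n$, in which repetitions are allowed, we attach its {\em potential} and its {\em polarization},
\begin{equation}
U^F(\omega_n;z):=\sum_{k=1}^nF(|z-z_k|^2),\qquad M^F(\omega_n):=\min_{z\in\s^1}U^F(\omega_n;z).
\end{equation}
We say that $\omega_n$ is {\em equally spaced} if it is the vertex set of a regular $n$-gon. For such a configuration the potential at the midpoint of each gap is
\begin{equation}
m^F_n:=\sum_{k=1}^nF\bigl(|e^{i(2k-1)\pi/n}-1|^2\bigr).
\end{equation}

Hardin, Kendall and Saff \cite{HKS}, following \cite{ABE} and \cite{ES}, proved that equally spaced points maximize polarization when the kernel is a non-increasing convex function of the geodesic distance. Their theorem covers the Riesz $s$-kernels with $s\ge-1$, and they proposed studying the same problem with the minimum taken over a concentric circle. For $z,z_k\in\s^1$ and $r>0$ we have
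$$|rz-z_k|^2=r\,(A+|z-z_k|^2),\qquad A=(r-1)^2/r,$$
so this is the polarization problem for
\begin{equation}\label{FsA}
F_{s,A}(u):=\begin{cases}\sgn(s)\,(A+u)^{-s/2},& s\ne0,\\ -\log(A+u),& s=0.\end{cases}
\end{equation}
When $A>0$ this kernel has a smooth maximum on the diagonal and is never convex.

The extension of \cite{HKS} by Farkas, Nagy and R\'ev\'esz \cite{FNR} retains the convexity assumption. Hardin, Petrache and Saff \cite[Section 2]{HPS} adapted the argument of \cite{HKS} to concentric circles with $r$ sufficiently close to $1$, depending on $n$ and $s$. Bosuwan and Ruengrot \cite{BR} treated the exponents $s=-2,-4,\ldots,2-2n$, for which the optimal potential is constant. Our main result solves the problem for all $s>-2$, with no restriction on $n$ or $r$.

\begin{theorem}\label{main}
Let $n\ge1$, $s>-2$, $A\ge0$ and $F=F_{s,A}$. Then
\begin{equation}\label{mainineq}
M^F(\omega_n)\le m_n^F\qquad(\omega_n\in(\s^1)^n),
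\end{equation}
and equality holds if and only if $\omega_n$ is equally spaced.
\end{theorem}

At $s=-2$ every configuration with centroid $0$ is optimal, so the theorem does not extend to that endpoint. The cases $s>0$ and $-2<s<0$ read as follows.

\begin{corollary}\label{cor1}
Let $r>0$, $s>0$ and $0<\alpha<2$. The solutions of each of the problems
$$\max_{\omega_n\in(\s^1)^n}\ \min_{|z|=r}\ \sum_{k=1}^n\frac1{|z-z_k|^s}
\qquad\text{and}\qquad
\min_{\omega_n\in(\s^1)^n}\ \max_{|z|=r}\ \sum_{k=1}^n|z-z_k|^\alpha$$
are exactly the equally spaced configurations.
\end{corollary}

For $r=1$, the second statement was known for $0<\alpha\le1$ by \cite{HKS}. The range $1<\alpha<2$ is part of a conjecture from \cite{BR}, restated by Ambrus and Nietert \cite[Conjecture 2]{AN}. We do not address the part of that conjecture with $\alpha>2$.

For $-2<s<2$, Theorem~\ref{main} is a special case of a result about a whole cone of kernels.

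\begin{theorem}\label{cone}
Let $\tau$ be a positive measure on $[0,\infty)$ with $\tau((0,\infty))>0$ and $\int(1+p)^{-2}\,d\tau(p)<\infty$, and suppose that
\begin{equation}\label{rep}
F(u)=F(1)+\int\Bigl(\frac1{p+u}-\frac1{p+1}\Bigr)\,d\tau(p)\qquad(u>0).
\end{equation}
Then the conclusion of Theorem~\ref{main} holds for $F$ and every $n\ge1$.
\end{theorem}

Letting $s\to\infty$ in Theorem~\ref{main} gives a statement about Gaussians.

\begin{corollary}\label{gauss}
Let $c>0$, $n\ge1$ and $x_1,\ldots,x_n\in\R$. Then
$$\min_{x\in\R}\ \sum_{k=1}^n\sum_{l\in\Z}e^{-c(x-x_k-nl)^2}\le\min_{x\in\R}\ \sum_{l\in\Z}e^{-c(x-l)^2}.$$
\end{corollary}

Faulhuber and Steinerberger \cite{FS} proved this, with uniqueness, when $n$ is large in terms of the ratio of the width of the Gaussian to the period, and they left general $n$ open. Our limit argument does not give uniqueness. The periodic Gaussian is variation diminishing, so Corollary~\ref{gauss} may also be accessible through the theory of optimal quadrature for such kernels; see \cite{Ba} and its references.

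Equally spaced points minimize {\em energy} for every completely monotone $F$ \cite{CK}, and the results above might suggest the same for polarization. This is false.

\begin{proposition}\label{counter}
If $n\le4$, the conclusion of Theorem~\ref{main} holds for every non-constant completely monotone function $F$ on $(0,\infty)$. For each $n\ge5$ there are positive constants $\epsilon,t,c$ such that \eqref{mainineq} fails for $F(u)=e^{-\epsilon u}+ce^{-tu}$.
\end{proposition}

The proof of Theorem~\ref{main} combines two arguments. For $s\ge2$ and small $A$, a refinement of the deformation in \cite{HKS} finds one point where the potential is small. In all other cases we average the potential against a measure $\mu$ carried by the critical points of $\prod_k|z-z_k|$ on $\s^1$. This is one of the measures introduced by Clark \cite{Cl}. It is also the planar case of the weights used by Mart\'inez and Ortega-Moreno \cite{MO} for the strong polarization inequality, and \eqref{csc} below corresponds to their averaging identity. Combining Hermite interpolation with sign conditions on Fourier coefficients is familiar from linear programming bounds \cite{CK}. The new ingredients are an exact formula for the averaged potential (Lemma~\ref{identity}), a growth inequality for its coefficients (Lemma~\ref{growth}), and the estimates of Lemma~\ref{large}.

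\section{Proofs of Theorems~\ref{main} and \ref{cone}}

The case $n=1$ is trivial, so let $n\ge2$. Put $\delta:=\pi/n$ and $u(\theta):=2-2\cos\theta=|e^{i\theta}-1|^2$. In increasing order, the squared distances occurring in $m_n^F$ are
$$u_i:=u\bigl((2\lceil i/2\rceil-1)\delta\bigr)\qquad(1\le i\le n).$$
In particular $u_1=u_2=u(\delta)$. Let $\Omega(p):=\prod_{i=1}^n(p+u_i)$. Comparing zeros and leading coefficients shows that
\begin{equation}\label{Omega}
\Omega(-u(\theta))=2+2\cos n\theta,\qquad \Omega(2\cosh x-2)=2+2\cosh nx.
\end{equation}

The first lemma is well known; compare \cite{St,NR}. It applies to every kernel in Section 1.

\begin{lemma}\label{mid}
If $(-1)^nF^{(n)}\ge0$ on $(0,4]$ and $\omega_n$ is equally spaced, then $M^F(\omega_n)=m_n^F$.
\end{lemma}

\begin{proof}
Let $L$ be the Hermite interpolant of $F$ at $u_1,\ldots,u_n$, of degree less than $n$. For $0<u\le4$ there is a $\xi\in(0,4]$ with
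$$F(u)-L(u)=(-1)^nF^{(n)}(\xi)\,\Omega(-u)/n!\ge0.$$
Since $L(u(\theta))$ is a trigonometric polynomial of degree less than $n$, the potential $U^L(\omega_n;\cdot)$ is constant, with value $m^L_n=m^F_n$. Thus $U^F(\omega_n;\cdot)\ge m_n^F$, with equality at the midpoints.
\end{proof}

It therefore remains to prove that $M^F(\omega_n)<m_n^F$ when $\omega_n$ is not equally spaced. The next lemma uses the deformation of \cite{HKS}. Its hypothesis is weaker than strict convexity.

\begin{lemma}\label{deform}
Suppose that $K(\theta):=F(u(\theta))$ is $C^1$ on $(0,2\pi)$ and that $K'(x)<K'(y)$ whenever
\begin{equation}\label{pairs}
\delta\le x<y\le2\pi-\delta\qquad\text{and}\qquad4\delta\le x+y\le4\pi-4\delta.
\end{equation}
If $\omega_n$ is not equally spaced, then $M^F(\omega_n)<m_n^F$.
\end{lemma}

\begin{proof}
Write $z_k=e^{i\theta_k}$, where $(\theta_k)_{k\in\Z}$ is non-decreasing and $\theta_{k+n}=\theta_k+2\pi$. After a rotation, the periodic sequence $\eta_k:=\theta_k-(2k-1)\delta$ has mean zero. Then $\eta_k=S_k-S_{k-1}$ for a periodic sequence $S_k$ with minimum $0$. Shifting the index and rotating by a multiple of $2\delta$, we may assume that $S_0=S_n=0$. Some $S_k$ is positive, because $\omega_n$ is not equally spaced.

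Let $x_k(t):=(2k-1)\delta+t\eta_k$. For $0\le t<1$ these numbers increase strictly with $k$, and
\begin{align*}
x_1&=\delta+tS_1, & x_1+x_2&=4\delta+tS_2,\\
x_n&=2\pi-\delta-tS_{n-1}, & x_{n-1}+x_n&=4\pi-4\delta-tS_{n-2}.
\end{align*}
Hence each pair $(x_k,x_{k+1})$ with $1\le k<n$ satisfies \eqref{pairs}. Summation by parts gives
$$\frac d{dt}\sum_{k=1}^nK(x_k(t))=\sum_{k=1}^{n-1}S_k\bigl(K'(x_k)-K'(x_{k+1})\bigr)<0.$$
Comparing $t=1$ with $t=0$, we get $U^F(\omega_n;1)<m_n^F$.
\end{proof}

\begin{lemma}\label{small}
The hypothesis of Lemma~\ref{deform} holds in the following cases:
\begin{itemize}
\item[(a)] $n\le4$, and $-F'$ is continuous, positive and strictly decreasing;
\item[(b)] $n\ge5$, and $F(u)=(A+u)^{-\lambda}$ with $\lambda>0$ and $0\le A\le7\lambda u_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g:=-K'=-2F'(u(\theta))\sin\theta$ is positive on $(0,\pi)$ and satisfies $g(2\pi-\theta)=-g(\theta)$. So it suffices to show that $g(x)>g(y)$ when $\delta\le x<y\le\pi$ and $x+y\ge4\delta$. In case (a) we have $x+y\ge\pi$, hence $\sin x\ge\sin y$, and the claim follows.

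In case (b), first take $x=2\delta-t$ and $y=2\delta+t$ with $0<t\le\delta$. Put $\xi:=\tan t/\tan2\delta$, so that $0<\xi<1/2$. By convexity in $\xi$,
$$\log\frac{\sin y}{\sin x}=\log\frac{1+\xi}{1-\xi}\le2\xi\log3.$$
Next, $u(x)+u(y)\le u(\delta)+u(3\delta)\le10u_1$, and
$$u(y)-u(x)=4\xi\sin2\delta\tan2\delta\cos t\ge16\xi u_1\,\frac{(1-u_1/4)(1-u_1/2)^3}{1-2u_1+u_1^2/2}\ge16\xi u_1.$$
Here we used $\cos t\ge\cos\delta=1-u_1/2$. The last step holds because the numerator is at least $1-7u_1/4$ and $u_1<1/2$. Since $\log(b/a)\ge2(b-a)/(a+b)$ for $b>a>0$, we obtain
$$(\lambda+1)\log\frac{A+u(y)}{A+u(x)}\ge\frac{16(\lambda+1)u_1}{A+5u_1}\,\xi\ge\frac{16}7\,\xi>2\xi\log3.$$
Therefore $g(2\delta-t)>g(2\delta+t)$ for $0<t\le\delta$, and in particular $g'(2\delta)\le0$.

The derivative $g'(\theta)$ has the sign of
$$\frac{A\cos\theta}{\sin^2\theta}+\frac{2\cos\theta}{1+\cos\theta}-2(\lambda+1),$$
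which decreases strictly on $(0,\pi/2)$ and is negative on $[\pi/2,\pi)$. Hence $g$ decreases strictly on $[2\delta,\pi]$. This settles the case $x\ge2\delta$. If $x<2\delta$, then $g(x)>g(4\delta-x)\ge g(y)$.
\end{proof}

We turn to the averaging argument. Fix $\omega_n$, let $n'$ be its number of distinct points, and put
$$\sigma:=\frac1n\sum_{k=1}^n\delta_{z_k},\qquad C(z):=\int\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)=1+2\sum_{k\ge1}\hat\sigma_kz^k,$$
where $\delta_z$ is the unit mass at $z$. The rational function $C$ has degree $n'$ and positive real part in the unit disk, and $C(\infty)=-1$. On the circle,
$$C(e^{i\phi})=i\int\cot\frac{\phi-\theta}2\,d\sigma(e^{i\theta}).$$
So $C$ has one simple zero in each of the $n'$ gaps of $\omega_n$, and no other zeros. Call these zeros $w_1,\ldots,w_{n'}$. Expanding $1/C$ in partial fractions and evaluating at $0$ and $\infty$, we find that
$$\frac1{C(z)}=\int\frac{w+z}{w-z}\,d\mu(w)=1+2\sum_{k\ge1}\hat\mu_kz^k,$$
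where $\mu$ is a probability measure on $\{w_1,\ldots,w_{n'}\}$ with
\begin{equation}\label{weights}
\frac1{\mu(\{w_j\})}=\int\frac4{|w_j-\zeta|^2}\,d\sigma(\zeta).
\end{equation}

For a function $h$ of $\theta=\arg(w/\zeta)$, or of $u=u(\theta)=|w-\zeta|^2$, let $\av h$ denote its integral against $d\sigma(\zeta)\,d\mu(w)$. This is a finite sum in which only values $u>0$ occur. Clearly
\begin{equation}\label{avg}
M^F(\omega_n)\le\int U^F(\omega_n;w)\,d\mu(w)=n\av F,
\end{equation}
and \eqref{weights} gives
\begin{equation}\label{csc}
\av{4/u}=n'.
\end{equation}
Finally, set $d_0:=0$, $E_0:=0$ and, for $N\ge1$,
$$d_N:=-\sum_{k=1}^N\av{\cos k\theta}=-\sum_{k=1}^N\re\bigl(\overline{\hat\sigma_k}\,\hat\mu_k\bigr),\qquad E_N:=d_1+\cdots+d_N.$$

Part (a) of the next lemma is an instance of the classical coefficient inequality for majorized analytic functions. Part (b) is needed only for $s\ge2$.

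\begin{lemma}\label{growth}
For every configuration $\omega_n$,
\begin{itemize}
\item[(a)] $d_N\ge0$ for all $N\ge1$;
\item[(b)] $E_N\le16\,(N/P)\,E_P$ whenever $1\le N\le P$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $B:=(C-1)/(C+1)=\sum_{k\ge1}\beta_kz^k$ maps the unit disk into itself. Let $T$ be the matrix of multiplication by $B$ on polynomials modulo $z^{N+1}$, in the monomial basis. It is a compression of multiplication by $B$ on the Hardy space $H^2$, so $\|T\|\le1$. It is strictly lower triangular, and its Hilbert--Schmidt norm satisfies
\begin{equation}\label{HS}
\|T\|_2^2=\sum_{k=1}^N(N+1-k)|\beta_k|^2.
\end{equation}

(a) We have $B\cdot(C-1/C)=C+1/C-2$. Thus $T$ maps the vector with entries $\hat\sigma_k-\hat\mu_k$ to the vector with entries $\hat\sigma_k+\hat\mu_k$, both having entry $0$ at $k=0$. Hence
$$4d_N=\sum_{k=1}^N|\hat\sigma_k-\hat\mu_k|^2-\sum_{k=1}^N|\hat\sigma_k+\hat\mu_k|^2\ge0.$$

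(b) The matrices $X:=(I+T)(I-T)^{-1}$ and $X^{-1}$ represent multiplication by $C$ and $1/C$. Therefore
\begin{equation}\label{trace}
N+1-\re\tr(X^*X^{-1})=-4\sum_{k=1}^N(N+1-k)\av{\cos k\theta}=4E_N.
\end{equation}
We claim that
\begin{equation}\label{twosided}
\tfrac14\|T\|_2^2\le E_N\le4\|T\|_2^2.
\end{equation}
We prove this for any strictly lower triangular contraction $T$, with $4E_N$ defined as the left side of \eqref{trace}. By continuity we may assume that $\|T\|<1$.

Put $D:=I-T^*T>0$ and $Y:=(T-T^*)/(2i)$. Then $(I-T^*)X(I-T)=D+2iY$. The trace in \eqref{trace} is unchanged when $X$ is replaced by $W^*XW$ with $W$ invertible. If $\kappa_1,\ldots,\kappa_{N+1}$ are the eigenvalues of $2D^{-1/2}YD^{-1/2}$, the trace is therefore $\sum_l(1-i\kappa_l)/(1+i\kappa_l)$, and so
$$2E_N=\sum_l\frac{\kappa_l^2}{1+\kappa_l^2}.$$
The $\kappa_l$ are the min-max values of
$$q(v):=\frac{2v^*Yv}{1-\|Tv\|^2}\qquad(\|v\|=1).$$
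Let $\psi(t):=2t/(1-t^2)$. Since $|v^*Yv|\le\|Tv\|$, we have
$$\psi(|v^*Yv|)\le|q(v)|\le\psi(\|Tv\|),$$
and $q(v)$ has the sign of $v^*Yv$. Moreover, for $0\le t<1$,
$$t^2\le\frac{\psi(t)^2}{1+\psi(t)^2}=\frac{4t^2}{(1+t^2)^2}\le4t^2.$$

If the $l$th largest eigenvalue $y$ of $Y$ is positive, then $q\ge\psi(y)$ on an $l$-dimensional subspace, so the $l$th largest $\kappa$ is at least $\psi(y)$. The same argument applies to the negative eigenvalues. As $\tr T^2=0$, it follows that $2E_N\ge\|Y\|_2^2=\frac12\|T\|_2^2$.

If $t_l$ is the $l$th largest singular value of $T$, then $|q|\le\psi(t_l)$ on a subspace of codimension $l-1$. So the $l$th largest $\kappa$ is at most $\psi(t_l)$, and the $l$th smallest is at least $-\psi(t_l)$. Hence $2E_N\le2\sum_l4t_l^2=8\|T\|_2^2$. This proves \eqref{twosided}.

By \eqref{HS}, the quotient $\|T\|_2^2/N$ is non-decreasing in $N$. Together with \eqref{twosided}, this gives (b).
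\end{proof}

For $0\le N\le n-1$, define a monic polynomial $Q_N$ of degree $n-N-1$ by
$$Q_N(p):=\frac{\cosh\bigl((n-N-\frac12)x\bigr)}{\cosh(x/2)},\qquad p=2\cosh x-2.$$
Note that $Q_N(p)\ge Q_N(0)=1$ for $p\ge0$.

\begin{lemma}\label{identity}
For all $p\ge0$,
\begin{multline}\label{id}
\frac1n\sum_{i=1}^n\frac1{p+u_i}-\av{\frac1{p+u}}\\
=\frac1{\Omega(p)}\left[\,n-n'+2\sum_{N=1}^{n-1}\bigl(Q_N(p)-1\bigr)d_N+\av{\frac{\Omega(-u)}u\cdot\frac p{p+u}}\right].
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{Omega},
\begin{equation}\label{ell}
\frac{\Omega(p)-\Omega(-u)}{p+u}=\frac{\cosh nx-\cos n\theta}{\cosh x-\cos\theta}=\ell_0+2\sum_{k=1}^{n-1}\ell_k\cos k\theta,
\end{equation}
where $\ell_k=\sinh((n-k)x)/\sinh x$. Here $\ell_n=0$ and $\ell_N-\ell_{N+1}=Q_N(p)$. Since $\av{\cos k\theta}=d_{k-1}-d_k$, summation by parts gives
\begin{equation}\label{ellav}
\av{\frac{\Omega(p)-\Omega(-u)}{p+u}}=\ell_0-2\sum_{N=1}^{n-1}Q_N(p)\,d_N.
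\end{equation}
Averaging \eqref{ell} over the angles $(2k-1)\delta$ shows that $\ell_0=n^{-1}\Omega(p)\sum_i(p+u_i)^{-1}$.

At $p=0$ we have $\Omega(0)=4$ and $\ell_0=n$. Thus \eqref{ellav} and \eqref{csc} yield
\begin{equation}\label{pzero}
\av{\Omega(-u)/u}=n'-n+2\sum_{N=1}^{n-1}d_N.
\end{equation}
Now average the identity
$$\frac{\Omega(p)}{p+u}=\frac{\Omega(p)-\Omega(-u)}{p+u}+\frac{\Omega(-u)}u-\frac{\Omega(-u)}u\cdot\frac p{p+u}$$
and insert \eqref{ellav} and \eqref{pzero}.
\end{proof}

We shall use the following observation to identify the cases of equality:
\begin{equation}\label{rigid}
\text{if $n'=n$ and $\av{\Omega(-u)}=0$, then $\omega_n$ is equally spaced.}
\end{equation}
Indeed, by \eqref{Omega} the $n$ distinct points $z_k$ then all satisfy $(z_k/w_1)^n=-1$.

\begin{proof}[Proof of Theorem~\ref{cone}]
By Lemma~\ref{growth}(a), each term on the right of \eqref{id} is non-negative. If $p>0$ and $\omega_n$ is not equally spaced, then their sum is positive by \eqref{rigid}. Integrating against $\tau$ gives $n\av F<m_n^F$. The theorem follows from \eqref{avg} and Lemma~\ref{mid}.
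\end{proof}

For $s>2$ the kernel has no representation \eqref{rep}. We shall instead apply to \eqref{id} a linear functional that is positive only on a suitable family of rational functions.

For the next two lemmas, assume that
\begin{equation}\label{regime}
n\ge5,\qquad\lambda\ge1,\qquad A\ge7\lambda u_1,\qquad F(u)=(A+u)^{-\lambda}.
\end{equation}
A rational function $H(p)$ that vanishes at infinity and has all its poles in $(-\infty,0]$ is the Laplace transform of a function $h(t)$ of at most polynomial growth. Define
$$\Lambda[H]:=\frac1{\Gamma(\lambda)}\int_0^\infty h(t)\,t^{\lambda-1}e^{-At}\,dt.$$
Then $\Lambda[1/(p+u)]=F(u)$. Call $H$ {\em admissible} if it is the product of $(p+u_1)^{-2}$ and finitely many factors of the form $1/(p+a)$ or $(p+b)/(p+a)$, with $b\ge a\ge0$. For example, $1/\Omega$ is admissible. Put $p_0:=6u_1$.

\begin{lemma}\label{adm}
If $H$ is admissible, then $\Lambda[pH]\ge p_0\,\Lambda[H]>0$.
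\end{lemma}

\begin{proof}
Each of the allowed factors is the Laplace transform of a non-zero positive measure on $[0,\infty)$, and hence so is $(p+u_1)^2H$. This gives $\Lambda[H]>0$. Since $(p-p_0)/(p+u_1)^2$ is the Laplace transform of $(1-7u_1t)e^{-u_1t}$, it remains to check that
$$\int_0^\infty(1-7u_1t)\,(t+y)^{\lambda-1}e^{-(A+u_1)t}\,dt\ge0\qquad(y\ge0).$$
Integration by parts and the inequality $t\le t+y$ give
$$(A+u_1)\int_0^\infty t(t+y)^{\lambda-1}e^{-(A+u_1)t}\,dt\le\lambda\int_0^\infty(t+y)^{\lambda-1}e^{-(A+u_1)t}\,dt.$$
The claim follows because $7\lambda u_1\le A+u_1$.
\end{proof}

Define
$$\gamma:=\Lambda\Bigl[\frac1\Omega\Bigr],\qquad a_N:=\Lambda\Bigl[\frac{Q_N-1}\Omega\Bigr],\qquad\rho(u):=\Lambda\Bigl[\frac p{\Omega(p)(p+u)}\Bigr].$$
By Lemma~\ref{adm}, $\gamma>0$ and $\rho(u)>0$ for $u\ge0$. Applying $\Lambda$ to \eqref{id} gives
\begin{equation}\label{id2}
\frac{m_n^F}n-\av F=(n-n')\gamma+2\sum_{N=1}^{n-1}a_Nd_N+\av{\frac{\Omega(-u)}u\,\rho(u)}.
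\end{equation}
The coefficients $a_N$ with small $N$ can be negative. Lemma~\ref{growth}(b) shows that they are outweighed by the others.

\begin{lemma}\label{large}
Under the assumptions \eqref{regime}, we have $\sum_{N=1}^{n-1}a_Nd_N\ge0$.
\end{lemma}

\begin{proof}
Let $P:=\lceil n/3\rceil$ and $\Theta:=Q_P(p_0)$. Since $n\ge5$, we have $P\le n-P-1$.

\smallskip
{\em Step 1.} We show that
\begin{equation}\label{high}
a_N\ge\bigl(Q_N(p_0)-1\bigr)\gamma\ge0\qquad(P\le N\le n-1).
\end{equation}
Put $j:=n-N-1$. If $j=0$, then $Q_N=1$ and there is nothing to prove. Otherwise the formula
$$Q_N(-u(\theta))-1=-\frac{2\sin((j+1)\theta/2)\,\sin(j\theta/2)}{\cos(\theta/2)}$$
shows that
$$Q_N(p)-1=p\prod_{l=1}^{j-1}(p+v_l),\qquad v_l=u(\phi_l),$$
where $\phi_1<\cdots<\phi_{j-1}$ are the terms less than $\pi$ of the sequence
$$\frac{2\pi}{j+1},\ \frac{2\pi}j,\ \frac{4\pi}{j+1},\ \frac{4\pi}j,\ \ldots.$$
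Since $j+1\le2n/3$,
$$\phi_l\ge\frac{2\pi\lceil l/2\rceil}{j+1}\ge3\lceil l/2\rceil\delta\ge(2\lceil l/2\rceil+1)\delta,$$
and so $v_l\ge u_{l+2}$. Hence $H_l:=(p+v_1)\cdots(p+v_l)/\Omega(p)$ is admissible for $0\le l\le j-1$. Lemma~\ref{adm} gives $\Lambda[H_l]\ge(p_0+v_l)\Lambda[H_{l-1}]$ for $1\le l\le j-1$, and also $a_N=\Lambda[pH_{j-1}]\ge p_0\Lambda[H_{j-1}]$. As $\Lambda[H_0]=\gamma$, this proves \eqref{high}.

\smallskip
{\em Step 2.} We show that
\begin{equation}\label{low}
a_N\ge\Bigl(\frac{2N+1}{2P+1}\,\Theta-2\Bigr)\gamma\qquad(1\le N\le P).
\end{equation}
For a function $h$ of $u$, let $\hat h_k$ be the Fourier coefficients of $h(u(\theta))$, and put $\nabla_kh:=\hat h_k-\hat h_{k+1}$. The functions $F$ and $\rho$ are analytic for $\re u>-A$. Both are completely monotone on $[0,\infty)$; for $\rho$ this follows from Lemma~\ref{adm}, because
$$(-1)^k\rho^{(k)}(u)=k!\,\Lambda\Bigl[\frac p{\Omega(p)(p+u)^{k+1}}\Bigr].$$
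Thus on $[0,4]$ both are power series in $4-u$ with non-negative coefficients. The $N$th Fourier coefficient of $(4-u)^k$ is $\binom{2k}{k+N}$, and
$$\binom{2k}{k+N}-\binom{2k}{k+N+1}=\frac{2N+1}{2k+1}\binom{2k+1}{k+N+1}.$$
Consequently
\begin{equation}\label{mono}
\hat\rho_N\ge0,\quad\text{and}\quad\frac{\nabla_NF}{2N+1}\ \text{ is non-increasing for }N\ge0.
\end{equation}

Let $R(u):=\Lambda[1/(\Omega(p)(p+u))]$ and $b_k:=\nabla_kR$. Taking Fourier coefficients in the identity $uR(u)=\gamma-\rho(u)$ gives $2b_0=\gamma-\hat\rho_0$, and $b_{k-1}-b_k=\hat\rho_k$ for $k\ge1$. Since $b_k\to0$, it follows that
\begin{equation}\label{bk}
\gamma/2\ge b_0\ge b_1\ge\cdots\ge0.
\end{equation}
Now divide \eqref{ell} by $\Omega(p)$ and apply $\Lambda$. The left side becomes $F-(2+2\cos n\theta)R$. Applying $\nabla_N$ to both sides, we get
$$a_N+\gamma=\nabla_NF-2b_N-b_{n+N}+b_{n-N-1}\qquad(1\le N\le n-1).$$
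By \eqref{bk} this implies $a_N\ge\nabla_NF-2\gamma$. Since $n-P-1\ge P$, it also implies $\nabla_PF\ge a_P+\gamma$, and $a_P+\gamma\ge\Theta\gamma$ by \eqref{high}. Combining these inequalities with \eqref{mono} proves \eqref{low}.

\smallskip
{\em Step 3.} By Lemma~\ref{growth},
$$\sum_{N=1}^PNd_N=\sum_{N=0}^{P-1}(E_P-E_N)\ge E_P\sum_{N=0}^{P-1}\Bigl(1-\frac{16N}P\Bigr)_+\ge\frac{P\,E_P}{32}.$$
For $1\le N\le P$, the ratio $(2N+1)/(2P+1)$ is at least $N/P$ and at least $3/(2P+1)$. Therefore \eqref{high} and \eqref{low} give
$$\sum_{N=1}^{n-1}a_Nd_N\ge\gamma E_P\Bigl(\Theta\,\max\Bigl\{\frac1{32},\frac3{2P+1}\Bigr\}-2\Bigr).$$
It remains to verify that
\begin{equation}\label{Theta}
\Theta\ge\min\{64,\ (4P+2)/3\}.
\end{equation}

Write $p_0=2\cosh x_0-2$, so that $x_0=2\operatorname{arsinh}\bigl(\sqrt6\,\sin(\delta/2)\bigr)$. This is a concave function of $\delta$ vanishing at $0$, so $nx_0$ increases with $n$. For $n=5$, $12$, $50$, the product $nx_0$ exceeds $6.9$, $7.5$, $7.68$, respectively. With $j:=n-P-1\ge(2n-5)/3$ we have $\Theta\ge\cosh jx_0$. There are three cases.
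\begin{itemize}
\item If $5\le n\le11$, then $P\le4$ and, by inspection, $j/n\ge2/5$. So $\Theta\ge\cosh2.76>7>(4P+2)/3$.
\item If $12\le n\le49$, then $P\le17$ and $j/n\ge19/36$. So $\Theta\ge\cosh3.95>25>(4P+2)/3$.
\item If $n\ge50$, then $j/n\ge19/30$. So $\Theta\ge\cosh4.86>64$.
\end{itemize}
This proves \eqref{Theta} and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $-2<s<2$, then $F_{s,A}$ has the form \eqref{rep} with $d\tau(p)=c_s(p-A)^{-s/2}\,dp$ on $(A,\infty)$ for some $c_s>0$, as one sees by differentiating in $u$. So Theorem~\ref{cone} applies.

Now let $\lambda:=s/2\ge1$, and suppose that $\omega_n$ is not equally spaced. If $n\le4$ or $A\le7\lambda u_1$, then $M^F(\omega_n)<m_n^F$ by Lemmas~\ref{deform} and \ref{small}. Otherwise \eqref{regime} holds. In that case the middle term on the right of \eqref{id2} is non-negative by Lemma~\ref{large}. The other two terms are non-negative, and by \eqref{rigid} they do not both vanish. Hence \eqref{avg} gives $M^F(\omega_n)\le n\av F<m_n^F$. Together with Lemma~\ref{mid}, this proves the theorem.
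\end{proof}

\section{Proofs of Corollary~\ref{gauss} and Proposition~\ref{counter}}

\begin{proof}[Proof of Corollary~\ref{gauss}]
For a positive integer $m$, apply Theorem~\ref{main} to the $mn$ points $e^{2\pi i(x_k+nl)/(mn)}$, where $1\le k\le n$ and $0\le l<m$, with $s=2m$ and $A=4\pi^2/(cmn^2)$. At angular distance $2\pi y/(mn)$, the kernel $A^mF_{s,A}$ equals
$$\Bigl(1+\frac cm\Bigl(\frac{mn}\pi\sin\frac{\pi y}{mn}\Bigr)^2\Bigr)^{-m}.$$
This tends to $e^{-cy^2}$ locally uniformly as $m\to\infty$, and it is at most $(1+4cy^2/\pi^2)^{-1}$ for $|y|\le mn/2$. The rescaled potentials are $n$-periodic in $x$, so they converge uniformly to the Gaussian sum, and their minima converge as well. The same holds for equally spaced points, and the inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
The first assertion follows from Lemmas~\ref{mid}, \ref{deform} and \ref{small}(a).

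Let $n\ge5$ and $q:=\lfloor n/2\rfloor+1$. For $0<\delta'\le\delta$, let $\omega_n$ consist of $q$ points with arguments $\pi+(2k-q-1)\delta'$, $1\le k\le q$, together with $n-q$ copies of the point $1$. The sum of these points is the real number
$$b=n-q-\frac{\sin q\delta'}{\sin\delta'}.$$
At $\delta'=\delta$ we have $b>0$. Indeed, $b=(3-\sqrt5)/2$ for $n=5$ and $b=2-\sqrt3$ for $n=6$, while $1/\sin\delta\le n/3<n-q$ for $n\ge7$. Fix $\delta'<\delta$ so that $b>0$ and $q\delta'>\pi/2$.

Let $Z$ be the set of points of $\s^1$ at geodesic distance greater than $\delta'$ from every point of $\omega_n$. On $Z$ we have $\re z\ge\cos(\pi-q\delta')>0$. For $G(u):=e^{-\epsilon u}$,
$$U^G(\omega_n;z)-m_n^G=2\epsilon b\re z+O(\epsilon^2)$$
uniformly in $z$. So we may fix $\epsilon>0$ and $\eta>0$ with $U^G(\omega_n;\cdot)\ge m_n^G+\eta$ on $Z$.

Now put $F(u):=G(u)+n\,e^{t(u(\delta')-u)}$. Outside $Z$ we have $U^F(\omega_n;\cdot)\ge n$, and therefore
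$$M^F(\omega_n)\ge\min\{n,\ m_n^G+\eta\}>m_n^G\qquad\text{for all }t>0.$$
Since $u(\delta')<u_1$, we have $m_n^F\to m_n^G$ as $t\to\infty$. Thus \eqref{mainineq} fails for large $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABE} G. Ambrus, K. Ball, and T. Erd\'elyi, Chebyshev constants for the unit circle, {\em Bull. London Math. Soc.} {\bf 45} (2013), 236--248.

\bibitem{AN} G. Ambrus and S. Nietert, Polarization, sign sequences and isotropic vector systems, arXiv:1904.10360.

\bibitem{Ba} V.F. Babenko, On one problem of optimization of approximate integration, arXiv:1405.0444.

\bibitem{BR} N. Bosuwan and P. Ruengrot, Constant Riesz potentials on a circle in a plane with an application to polarization optimality problems, {\em ScienceAsia} {\bf 43} (2017), 267--274.

\bibitem{Cl} D.N. Clark, One dimensional perturbations of restricted shifts, {\em J. Analyse Math.} {\bf 25} (1972), 169--191.

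\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, {\em J. Amer. Math. Soc.} {\bf 20} (2007), 99--148.

\bibitem{ES} T. Erd\'elyi and E.B. Saff, Riesz polarization inequalities in higher dimensions, {\em J. Approx. Theory} {\bf 171} (2013), 128--147.

\bibitem{FNR} B. Farkas, B. Nagy, and Sz.Gy. R\'ev\'esz, A minimax problem for sums of translates on the torus, {\em Trans. London Math. Soc.} {\bf 5} (2018), 1--46.

\bibitem{FS} M. Faulhuber and S. Steinerberger, Maximal polarization for periodic configurations on the real line, arXiv:2305.01532.

\bibitem{HKS} D.P. Hardin, A.P. Kendall, and E.B. Saff, Polarization optimality of equally spaced points on the circle for discrete potentials, {\em Discrete Comput. Geom.} {\bf 50} (2013), 236--243.

\bibitem{HPS} D.P. Hardin, M. Petrache, and E.B. Saff, Unconstrained polarization (Chebyshev) problems: basic properties and Riesz kernel asymptotics, arXiv:1902.08497.

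\bibitem{MO} \'A.D. Mart\'inez and O. Ortega-Moreno, Polarization problems and Coxeter systems, arXiv:2605.28744.

\bibitem{NR} N. Nikolov and R. Rafailov, On the sum of powered distances to certain sets of points on the circle, {\em Pacific J. Math.} {\bf 253} (2011), 157--168.

\bibitem{St} K.B. Stolarsky, The sum of the distances to certain pointsets on the unit circle, {\em Pacific J. Math.} {\bf 59} (1975), 241--251.

\end{thebibliography}
\end{document}
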